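# Sharp convergence rates for Monte Carlo wavelets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which wavelet frames built on random samples of a reproducing kernel reconstruct a signal. For any bounded kernel, a signal of Sobolev smoothness $\alpha$ is recovered from $N$ samples at rate $N^{-\min\{\alpha,1/2\}}$ in the native norm, with no continuity assumption on the filter. For regular filters, the rate in $L^2$ is $N^{-\min\{\alpha+1/2,1\}}$ over the whole range $\alpha>-1/2$. Under an embedding condition of order $\theta$, both exponents are divided by $\theta$. The bounds carry no logarithmic factor, and no estimator can improve them. We also show that the untruncated wavelet expansion can lose a logarithm in $L^2$.

## 1. Introduction

A reproducing kernel and a probability measure generate a Parseval frame of wavelets, through spectral filtering of the covariance operator. Replacing the measure by $N$ independent samples gives a finite-dimensional frame that can be computed from data. These *Monte Carlo wavelets* were studied by De Vito, Kereta, Naumova, Rosasco and Vigogna [5], whose main question is how well the sampled frame reconstructs a signal away from the samples.

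Their main result [5, Theorem 7.5] concerns a signal of smoothness $\alpha$ and a filter of qualification $\nu$, whose Lipschitz constant grows like $\tau^p$, $p\ge1$, in the resolution $\tau$. The resulting rates are listed in Table 1. The authors point out that their $L^2$ rate is suboptimal for Tikhonov regularization, and leave the refinement of the bounds open. For that particular filter, the correct exponents were later found by Long, Peng and Wu [10], up to logarithmic factors.

In this paper we obtain the exact order, for general filters. Table 1 shows the outcome under the assumptions on the kernel made in [5]. The resolution that attains it does not depend on $\alpha$.

| signal | norm | rate in [5] | rate proved here |
|---|---|---|---|
| Sobolev | $\mathcal H$ | $N^{-\frac{\beta}{2(\beta+p)}}$, $\beta=\min\{\alpha,\nu\}$ | $N^{-\min\{\alpha,1/2\}}$ |
| Besov | $\mathcal H$ | $N^{-\frac{\alpha}{2\alpha+2}}$, $q\le2$ | $N^{-\min\{\alpha,1/2\}}$, all $q$ if $\alpha\neq1/2$ |
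| Sobolev | $L^2$ | $N^{-\frac{\beta}{2(\beta+p)}}$, $\beta=\min\{\alpha+\frac12,\nu\}$, $\alpha>0$ | $N^{-\min\{\alpha+1/2,1\}}$, $\alpha>-\frac12$ |

*Table 1. Reconstruction error for an arbitrary bounded kernel.*

The usual analysis compares the empirical and the population covariance in operator norm. This costs a logarithm, because a random sample leaves a few directions uncovered. We allow such directions to exist, and prove that the error on a fixed signal cannot concentrate on them.

Sections 2 and 3 fix the setting and the filters. Section 4 reviews related results and the origin of the techniques. Section 5 proves the error bounds. Section 6 derives the Sobolev and Besov rates and proves their optimality, and Section 7 lists what remains open. Two technical proofs are in the Appendix.

## 2. Preliminaries

As in [5], $\mathcal X$ is a locally compact, second countable space, $\rho$ is a Borel probability measure with full support, and $K$ is a continuous positive semi-definite kernel with $K(x,x)\le\kappa^2$. Its reproducing kernel Hilbert space is $\mathcal H$, with norm $\|\cdot\|$, and $K_x=K(\cdot,x)$. The integral operator of $K$ on $L^2(\rho)$ is $L_K$. Given independent $x_1,\dots,x_N\sim\rho$, put
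$$
T=\int K_x\otimes K_x\,d\rho(x),\qquad \widehat T=\frac1N\sum_{i=1}^NK_{x_i}\otimes K_{x_i},\qquad T_\mu=T+\mu .
$$
Thus $\|T_\mu^{1/2}f\|^2=\|f\|_\rho^2+\mu\|f\|^2$.

We fix $\theta\in(0,1]$ and $\Lambda>0$ such that
$$
\sup_x\|T_\mu^{-1/2}K_x\|^2\le(\Lambda/\mu)^\theta\qquad\text{for all }\mu>0. \tag{2.1}
$$
**This always holds with $\theta=1$ and $\Lambda=\kappa^2$.** It holds with a given $\theta<1$, for instance, for translation-invariant kernels on the torus with uniform $\rho$ and eigenvalues $\lambda_i\lesssim i^{-1/\theta}$. Testing (2.1) on the top eigenvector gives $\|T\|\le2^{1/\theta}\Lambda$. Taking $\mu=\Lambda$ then gives $\sup_xK(x,x)\le(2^{1/\theta}+1)\Lambda$, so we may take $\kappa^2\le C\Lambda$, and $\kappa^2\le\Lambda$ if $\theta=1$.

Throughout, the spectral scale is
$$
\lambda=\Lambda\,(k/N)^{1/\theta},\qquad k_0\le k\le N. \tag{2.2}
$$
The positive constants $c,C,k_0$ depend only on $\theta$ and on the filter constant $B\ge1$ introduced below. The parameter $k$ will control the confidence, and may be taken constant.

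**Concentration.** For a random vector we write $\|\xi\|_p=(\mathbb E\|\xi\|^p)^{1/p}$. Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in a Hilbert space, with $\|\zeta_i\|\le b$ and $\|\zeta_i\|_2\le\sigma$. Bernstein's inequality [12] gives
$$
\mathbb P\Big(\Big\|\sum\zeta_i\Big\|\ge a\Big)\le2\exp\Big(-\frac{a^2}{2n\sigma^2+2ab/3}\Big),\qquad
\Big\|\sum\zeta_i\Big\|_p\le C_p(\sigma\sqrt n+b). \tag{2.3}
$$
The moment bound remains true if one summand is replaced by a fixed vector of norm at most $b$.

**Degree.** Let $\mathbb E_i$ integrate out $x_i$, and let $Q_i=I-\mathbb E_i$. A square-integrable $\mathcal H$-valued function of the sample has the orthogonal Hoeffding decomposition
$$
\xi=\sum_{S\subset\{1,\dots,N\}}\xi_S,\qquad \xi_S=\prod_{i\in S}Q_i\prod_{i\notin S}\mathbb E_i\,\xi .
$$
Its *degree* is the largest $|S|$ with $\xi_S\ne0$. If the degree is at most $d$, then $\sum_i\|Q_i\xi\|_2^2\le d\|\xi\|_2^2$.

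## 3. Filters

Let $g_\tau$ be the spectral function of the frame at resolution $\tau$, and let $r_\tau(s)=1-sg_\tau(s)$ be its *residual*. The Monte Carlo wavelet expansion of [5], truncated at $\tau$, equals
$$
\widehat f_{\tau,N}=g_\tau(\widehat T)\,\frac1N\sum_{i=1}^Nf(x_i)K_{x_i}.
$$
This formula makes sense for every $f\in L^2(\rho)$. For $f\in\mathcal H$ it gives $f-\widehat f_{\tau,N}=r_\tau(\widehat T)f$.

For convergence in $\mathcal H$ we only need the size condition
$$
|r_\tau(s)|\le B\sqrt{\lambda/(s+\lambda)}\qquad\text{on }[0,\kappa^2]. \tag{3.1}
$$
The spectral functions of [5, Definition 4.3] satisfy $|r_\tau|\le1$. If their qualification is $\nu>0$, that is, $s^\nu|r_\tau(s)|\le C_\nu\tau^{-\nu}$, then (3.1) holds for all
$$
\tau\ge\kappa^{-2}(\kappa^2/\lambda)^{\max\{1,\,1/(2\nu)\}} .
$$
To see this, use $|r_\tau|\le1$ for $s\le\lambda$, and the qualification bound with exponent $\min\{\nu,1/2\}$ for $s>\lambda$. Condition (3.1) also holds for the untruncated expansion, whose residual is $\mathbf 1_{\{0\}}$.

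In $L^2$ a size condition is not enough (Proposition 6.3). Let $\Sigma=[0,\frac32\kappa^2]$, and for $z\in\mathbb C\setminus\Sigma$ put
$$
\gamma(z)=1+\sup_{s\in\Sigma}\frac{s+\lambda}{|s-z|}.
$$
Every self-adjoint $A$ with spectrum in $\Sigma$ satisfies
$$
\|(A+\lambda)^{1/2}(A-z)^{-1}(A+\lambda)^{1/2}\|\le\gamma(z). \tag{3.2}
$$

**Definition 3.1 (regular filters).** A filter is *regular at scale $\lambda$* if there is a complex measure $\mathfrak m$ on $\mathbb C\setminus\Sigma$ such that
$$
r_\tau(s)=\lambda\int\frac{d\mathfrak m(z)}{s-z}\quad\text{on }[0,\kappa^2],\qquad \int\gamma^4\,d|\mathfrak m|\le B .
$$
It is *sectorial* if, in addition, $\gamma\le B$ on the support of $\mathfrak m$.

**Lemma 3.2.** *The following hold with $B$ independent of $\tau$.*

1. *Tikhonov, iterated Tikhonov and asymptotic regularization are sectorial at scale $1/\tau$. Landweber iteration with step $\eta\le\kappa^{-2}$ is sectorial at scale $1/(\eta\tau)$.*
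2. *A filter is regular at scale $\lambda$ if $|r_\tau^{(m)}(s)|\le C\lambda^{-m}(1+s/\lambda)^{-7}$ for $0\le m\le5$ and $0\le s\le\max\{\kappa^2,\lambda\}$. This includes the localized filters $sg_\tau(s)=g(2^\tau s)$ of [5, Example 4.5], at scale $2^{-\tau}$, and the $\nu$-method with $\nu\ge7$, at scale $\kappa^2/\tau^2$.*

The proof is in the Appendix.

## 4. Comparison with other results

With the Tikhonov filter, $\widehat f_{\tau,N}$ is the noiseless kernel ridge estimator. The closest work is that of Long, Peng and Wu [10], who analyze this estimator using the left-hand side of (2.1) as a complexity measure. They obtain our exponents up to logarithmic factors. They also show saturation at $\alpha=1/2$ for estimators in the span of the $K_{x_i}$, for periodic and dot-product kernels. We remove the logarithms, treat general filters, and prove saturation for all estimators when $\rho$ is unknown. Their results on stronger norms and on bounds uniform in $f$ are not pursued here.

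Mourtada and Rosasco [11] give a logarithm-free bound in expectation for the Tikhonov filter, $\theta=1$ and the $L^2$ norm. They note that it has the right order only up to $\alpha=0$, and that one would ideally like the population bias $\|\lambda(L_K+\lambda)^{-1}f\|_\rho$ in its place. Theorem 5.6 provides that bound up to a constant, for every $\theta$ and every regular filter. Cheng [3] obtains precise risk formulas for analytic filters, under sub-Gaussian or convex concentration assumptions on the features, which a bounded kernel need not satisfy.

Logarithm-free mean square bounds are known for other algorithms, namely multilevel Monte Carlo [8] and least squares on subsampled points [4]. These use spectral information to design the sampling and the estimator, whereas here both are prescribed.

Several ideas below are borrowed.

- The successive corrections in Lemma 5.1 adapt the golfing scheme of Gross [7] and the multilevel methods of [13, 8].
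- The leave-one-out step in Proposition 5.4 is as in [11]. The resampling step was suggested by the hybrid argument for quantum search [2].
- Lemma 5.7 is an estimate of creation–annihilation type; see [1] for this approach to matrix concentration.
- Cauchy's formula is used for spectral algorithms in [9, 3].

## 5. Stability of Monte Carlo wavelets

### Convergence in $\mathcal H$

Fix a *block* $\mathcal I$ of $\lfloor N/8\rfloor$ indices, and let $\widehat T_{\mathcal I}=\frac1N\sum_{i\in\mathcal I}K_{x_i}\otimes K_{x_i}$. Let $J\ge0$ be the least integer with $4^J\lambda\ge\Lambda$. Choose disjoint *batches* $I_1,\dots,I_J\subset\mathcal I$ of sizes
$$
N_j=\lfloor\tfrac18(2^\theta-1)2^{-j\theta}N\rfloor .
$$
For $j\le J$ we have $2^{-j\theta}N\ge k/2$, so rounding only affects constants. Define
$$
\mu_j=4^{j-1}\lambda,\qquad \phi_j(y)=T_{\mu_j}^{-1/2}K_y,\qquad M_j=(\Lambda/\mu_j)^\theta,\qquad k_j=N_j/M_j\asymp2^{j\theta}k .
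$$
Then $\|\phi_j\|^2\le M_j$ and $\int\phi_j\otimes\phi_j\,d\rho\preceq I$. Put
$$
\Delta_j=\frac1{N_j}\sum_{i\in I_j}\phi_j(x_i)\otimes\phi_j(x_i)-\int\phi_j\otimes\phi_j\,d\rho,\qquad Y_j=I+\Delta_j\succeq0,
$$
$$
V_0=I,\qquad V_j=T_{\mu_{j+1}}^{-1/2}T_{\mu_j}^{1/2}(I-Y_j)(I+Y_j)^{-1}V_{j-1}.
$$
Each $V_j$ is a contraction depending only on the first $j$ batches, and $\|V_ju\|\le\|\Delta_jV_{j-1}u\|$.

For $\|u\|\le1$, let $b_j(u)=\max\{\|V_{j-1}u\|,4^{-j}\}$. We say that *step $j$ fails for $u$* if $\|\Delta_jV_{j-1}u\|>b_j(u)/4$. Let $j^*(u)$ be the last step that fails, or $0$ if there is none.

**Lemma 5.1.** *If $\|u\|\le1$, then*
$$
\|(\widehat T_{\mathcal I}+\lambda)^{-1/2}T_\lambda^{1/2}u\|\le C2^{j^*(u)} .
$$
*Moreover, step $j$ fails for $u$ with probability at most $2e^{-ck_j}$.*

*Proof.* Write $v_j=V_ju$ and $\|e\|_*=\|(\widehat T_{\mathcal I}+\lambda)^{-1/2}e\|$. We have
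$$
T_{\mu_j}^{1/2}Y_jT_{\mu_j}^{1/2}=\mu_j+\frac1{N_j}\sum_{i\in I_j}K_{x_i}\otimes K_{x_i}\preceq C4^j(\widehat T_{\mathcal I}+\lambda),
$$
and hence $\|T_{\mu_j}^{1/2}Y_j^{1/2}w\|_*\le C2^j\|w\|$ for all $w$. By definition,
$$
T_{\mu_j}^{1/2}v_{j-1}-T_{\mu_{j+1}}^{1/2}v_j=T_{\mu_j}^{1/2}Y_j^{1/2}\cdot2Y_j^{1/2}(I+Y_j)^{-1}v_{j-1},
$$
where $2Y_j^{1/2}(I+Y_j)^{-1}$ is a contraction. Also $\|T_{\mu_{J+1}}^{1/2}v_J\|_*\le C2^J\|v_J\|$, because $\|T\|\le C\mu_{J+1}$. Telescoping gives
$$
\|T_\lambda^{1/2}u\|_*\le C\sum_{j=0}^J2^j\|v_j\| .
$$
By induction $\|v_j\|\le\min\{1,4^{j^*-j}\}$, which proves the first claim.

For the second, condition on the earlier batches. Apply (2.3) to $N_j\Delta_jv_{j-1}/b_j(u)$, with $\sigma^2=M_j$, $b=2M_j$ and $a=N_j/4$. ∎

Summing the failure probabilities yields the following.

**Proposition 5.2.** *For $f\in\mathcal H$, let $X(f)=\|(\widehat T_{\mathcal I}+\lambda)^{-1/2}f\|$. Then $\mathbb E X(f)^2\le C\|T_\lambda^{-1/2}f\|^2$, and $X(f)\le C\|T_\lambda^{-1/2}f\|$ with probability at least $1-e^{-ck}$.*

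Note that $\|(A+\lambda)^{-1/2}f\|\le X(f)$ whenever $A\succeq\widehat T_{\mathcal I}$.

**Theorem 5.3.** *Let $f\in\mathcal H$. With probability at least $1-e^{-ck}$, simultaneously for all filters and resolutions satisfying (3.1),*
$$
\|f-\widehat f_{\tau,N}\|\le C\sqrt\lambda\,\|T_\lambda^{-1/2}f\| .
$$

*Proof.* By (3.1), $\|r_\tau(\widehat T)f\|\le B\sqrt\lambda\,\|(\widehat T+\lambda)^{-1/2}f\|\le B\sqrt\lambda\,X(f)$. Apply Proposition 5.2. ∎

### The empirical resolvent in $L^2$

The next estimate is the core of the paper. A leave-one-out argument controls the error at a new point $x$ unless the sample is deficient near $x$. We repair such a deficiency by resampling one batch on a small set, and show that the repair costs much less than the rarity of the deficiency gains.

**Proposition 5.4.** *Suppose that at least $N/2$ of the points $x_i$ are independent with law $\rho$, and the others are fixed arbitrarily. For $f\in\mathcal H$ and $z\notin\Sigma$,*
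$$
\mathbb E\|T_\lambda^{1/2}(\widehat T-z)^{-1}f\|^2\le C\gamma(z)^6\,\|T_\lambda^{-1/2}f\|^2 .
$$

*Proof.* Write $\gamma=\gamma(z)$, and normalize $\|T_\lambda^{-1/2}f\|=1$. Label the random points $x_1,\dots,x_{n_0}$, and let $x_{n_0+1}$ be a further independent point. Let $A_0$ be the contribution of the fixed points to $\widehat T$. For $N/4\le n\le n_0+1$, set
$$
A_n=A_0+\frac1N\sum_{i\le n}K_{x_i}\otimes K_{x_i},\qquad F_n=(A_n-z)^{-1}f .
$$
All these operators have spectrum in $\Sigma$, and $A_{n_0}=\widehat T$.

*Step 1: leverages.* Take two disjoint blocks $\mathcal I,\mathcal I'$ among the first $N/4$ indices. Define
$$
\ell_A(x)=\frac1N\|(A+\lambda)^{-1/2}K_x\|^2,
$$
and let $\ell,\ell'$ correspond to $A=\widehat T_{\mathcal I},\widehat T_{\mathcal I'}$. Then $\ell_{A_n}\le\min\{\ell,\ell'\}$.

The vectors $u_x=\sqrt{k/N}\,T_\lambda^{-1/2}K_x$ satisfy $\|u_x\|\le1$ and $\int u_x\otimes u_x\,d\rho\preceq(k/N)I$. Write $j^*(x)=j^*(u_x)$, relative to the block $\mathcal I$. For $k_0$ large, Lemma 5.1 gives
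$$
\ell(x)\le4^{j^*(x)}. \tag{5.1}
$$

Let $F_A=(A-z)^{-1}f$. Suppose that $A$ and $A'$ differ by adding or removing terms $\frac1NK_y\otimes K_y$, with $y$ in a finite list. The resolvent identity and (3.2) give
$$
|F_A(x)|\le|F_{A'}(x)|+\gamma\sum_y\sqrt{\ell_A(x)\ell_A(y)}\,|F_{A'}(y)|. \tag{5.2}
$$
In particular, if $A'=A+\frac1NK_y\otimes K_y$, then $\ell_{A'}(y)\le1$, and so
$$
|F_A(y)|\le(1+\gamma\ell_A(y))|F_{A'}(y)|,\qquad |F_{A'}(y)|\le2\gamma|F_A(y)|. \tag{5.3}
$$

We shall bound
$$
\Gamma_n=\mathbb E\int(1+\ell(x))|F_n(x)|^2\,d\rho(x).
$$
By symmetry, $\Gamma_n$ is unchanged when $\ell$ is replaced by $\ell'$. Fix $n$ with $N/4+1\le n\le n_0$, and choose the integer $j_0\geq 0$ with $64^{j_0}\le\gamma^2<64^{j_0+1}$.

*Step 2: points with $j^*(x)\le j_0$.* By (3.2) and Proposition 5.2, for every $N/4\le n'\le n_0+1$,
$$
\mathbb E\|(A_{n'}+\lambda)^{1/2}F_{n'}\|^2\le\gamma^2\,\mathbb EX(f)^2\le C\gamma^2. \tag{5.4}
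$$
By (5.1), (5.3) and exchangeability, the points with $j^*(x)\le j_0$ contribute to $\Gamma_n$ at most
$$
C\gamma^264^{j_0}\,\mathbb E|F_{n+1}(x_{n+1})|^2\le C\gamma^4\,\mathbb E\,\frac1N\sum_{i\le n+1}|F_{n+1}(x_i)|^2\le C\gamma^6 .
$$

*Step 3: localizing a failure.* Fix $j>j_0$, and condition on all points outside the batch $I_j$. Let $\omega=(x_i)_{i\in I_j}$ and $v_x=V_{j-1}u_x/b_j(u_x)$. For $m\ge0$ put
$$
\mathcal S_m(x)=\{y:|\langle v_x,\phi_j(y)\rangle|^2>4^{-m-1}M_j\}.
$$
We have
$$
\int|\langle v_x,\phi_j(y)\rangle|^2d\rho(y)\le1,\qquad \int|\langle v_x,\phi_j(y)\rangle|^2d\rho(x)\le16^j\frac kNM_j .
$$
The second bound uses $b_j\ge4^{-j}$ and $\|V_{j-1}\|\le1$. By Markov's inequality, for all $x$ and $y$,
$$
N_j\,\rho(\mathcal S_m(x))\le\bar n:=4^{m+1}k_j,\qquad \rho\{x':y\in\mathcal S_m(x')\}\le4^{m+1}16^j\frac kN. \tag{5.5}
$$

Take $p=2+40/\theta$. By Lemma A.1, if step $j$ fails for $u_x$, then one of certain events $\Omega_m(x)$, $m\ge0$, occurs. The event $\Omega_m(x)$ depends only on the labelled points of $\omega$ that lie in $\mathcal S_m(x)$. Even conditionally on any one point of $\omega$, its probability is at most
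$$
\pi_{j,m}=(C2^{-m/2}/k_j)^p .
$$
Define
$$
\Psi_{j,m}(x;\omega)=\mathbf 1_{\{j^*(x)=j\}}\,\mathbf 1_{\Omega_m(x)}\,|F_n(x)|^2 .
$$
By (5.1), the points with $j^*(x)=j$ contribute to $\Gamma_n$ at most $2\cdot4^j\sum_m\mathbb E\int\Psi_{j,m}\,d\rho$.

*Step 4: resampling.* Fix $x$ and $m$, and abbreviate $\mathcal S=\mathcal S_m(x)$, $\Omega=\Omega_m(x)$, $\Psi=\Psi_{j,m}(x;\cdot)$. Let $\omega'=(x_i')$ be an independent copy of $\omega$. Exchange $x_i$ and $x_i'$ for every $i$ in
$$
\mathcal D=\{i\in I_j:x_i\in\mathcal S\text{ or }x_i'\in\mathcal S\},
$$
and call the result $(\tilde\omega,\tilde\omega')$. The condition defining $\mathcal D$ is symmetric, so this pair has the law of $(\omega,\omega')$.

Inside $\mathcal S$, the batch $\tilde\omega$ coincides with $\omega'$, and $\tilde\omega'$ coincides with $\omega$. Hence $\mathbf 1_\Omega(\tilde\omega)=\mathbf 1_\Omega(\omega')$, and the number $n_{\mathcal S}(\omega)$ of points of $\omega$ in $\mathcal S$ is independent of $\tilde\omega$. By (5.5), $n_{\mathcal S}(\omega)\le2\bar n$ with probability at least $1/2$. Therefore
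$$
\mathbb E\Psi(\omega)\le2\,\mathbb E\big[\Psi(\tilde\omega)\mathbf 1_{\{n_{\mathcal S}(\omega)\le2\bar n\}}\big].
$$

Let $W(y)=(1+\ell'(y))|F_n(y)|^2$, computed with the batch $\omega$. Apply (5.2), with $A$ computed from $\tilde\omega$ and $A'$ from $\omega$. When $\Psi(\tilde\omega)\ne0$ we have $\ell_A(x)\le4^j$. We also have $\ell_A(y)\le\ell'(y)$, because the block $\mathcal I'$ has not been touched. Cauchy–Schwarz gives
$$
\Psi(\tilde\omega)\le\mathbf 1_\Omega(\omega')\Big[2W(x)+C\gamma^24^j|\mathcal D|\sum_{i\in\mathcal D}\big(W(x_i)+W(x_i')\big)\Big].
$$
On $\{n_{\mathcal S}(\omega)\le2\bar n\}$ we have $|\mathcal D|\le2\bar n+n_{\mathcal S}(\omega')$. Moreover, by Cauchy–Schwarz,
$$
\mathbb E\big[\mathbf 1_\Omega(\omega')(2\bar n+n_{\mathcal S}(\omega'))\mid x_i'=y\big]\le C\bar n\,\pi_{j,m}^{1/2}.
$$
Integrating out $\omega'$, we obtain
$$
\mathbb E\Psi\le C\pi_{j,m}^{1/2}\,\mathbb E\Big[W(x)+\gamma^24^j\bar n\sum_{i\in I_j}\int\big(\mathbf 1_{\mathcal S}(x_i)+\mathbf 1_{\mathcal S}(y)\big)\big(W(x_i)+W(y)\big)d\rho(y)\Big].
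$$

Now integrate in $x$, using the second bound in (5.5), and remove the conditioning. We have $\mathbb E\int W\,d\rho=\Gamma_n$. For $i\in I_j$, the second bound in (5.3) gives $\mathbb EW(x_i)\le4\gamma^2\Gamma_{n-1}$. Indeed, deleting $x_i$ leaves $n-1$ random points that include the block $\mathcal I'$. Consequently,
$$
\mathbb E\int\Psi_{j,m}\,d\rho\le C\gamma^4\,\pi_{j,m}^{1/2}\,64^j\,16^m\,k_jk\,(\Gamma_n+\Gamma_{n-1}).
$$

*Step 5: conclusion.* Multiply by $2\cdot4^j$ and sum over $m$. By the choice of $p$ and $k_j\asymp2^{j\theta}k$, the points with $j^*(x)=j$ contribute at most
$$
C\gamma^4k^{-1}2^{-12j}(\Gamma_n+\Gamma_{n-1}).
$$
Since $\sum_{j>j_0}2^{-12j}\le2\gamma^{-4}$, adding Step 2 gives
$$
\Gamma_n\le C\gamma^6+\frac Ck(\Gamma_n+\Gamma_{n-1}).
$$
The bounds $\|F_n\|\le\gamma\|f\|/\lambda$ and $\ell\le\kappa^2/(N\lambda)$ show that, for every $n$,
$$
\Gamma_n\le C\gamma^2(\Lambda/\lambda)^3\le C\gamma^2N^{3/\theta}.
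$$
In particular $\Gamma_n$ is finite, and for $k_0$ large $\Gamma_n\le C\gamma^6+\frac12\Gamma_{n-1}$. Iterating from $\lceil N/4\rceil$ to $n_0\ge N/2$ yields $\Gamma_{n_0}\le C\gamma^6$. Finally, (5.4) bounds $\lambda\,\mathbb E\|F_{n_0}\|^2$. ∎

Because half of the sample may be frozen, the resolvent can also be applied to random vectors of low degree.

**Corollary 5.5.** *If $\xi$ has degree at most $d\le N/4$, then*
$$
\|T_\lambda^{1/2}(\widehat T-z)^{-1}\xi\|_2\le C\gamma(z)^3\,4^d\,\|T_\lambda^{-1/2}\xi\|_2 .
$$

*Proof.* Let $U$ be a uniformly chosen set of $\lceil N/2\rceil$ indices. For $|S|\le d$, the probability $p_S$ that $U\cap S=\emptyset$ is at least $4^{-d}$. Put $\xi'=\sum_S\xi_S/p_S$. Then $\xi$ is the average over $U$ of the vectors $(\prod_{i\in U}\mathbb E_i)\xi'$. Each of these is independent of the points indexed by $U$, so Proposition 5.4 applies conditionally on the other points. Conclude by Minkowski's inequality and $\|T_\lambda^{-1/2}\xi'\|_2\le4^d\|T_\lambda^{-1/2}\xi\|_2$. ∎

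### Convergence in $L^2$

**Theorem 5.6.** *If the filter is regular at scale $\lambda$, then every $f\in L^2(\rho)$ satisfies*
$$
\mathbb E\|f-\widehat f_{\tau,N}\|_\rho^2\le C\,\|\lambda(L_K+\lambda)^{-1}f\|_\rho^2 .
$$

*Proof.* Write $f=h+e$, where $h\in\mathcal H$ is the projection of $f$ onto the eigenfunctions of $L_K$ with eigenvalue at least $\lambda$. Expanding in eigenfunctions gives
$$
\|e\|_\rho+\lambda\|T_\lambda^{-1/2}h\|\le C\|\lambda(L_K+\lambda)^{-1}f\|_\rho .
$$
With $\xi=\frac1N\sum_ie(x_i)K_{x_i}$, we have
$$
f-\widehat f_{\tau,N}=e+r_\tau(\widehat T)h-g_\tau(\widehat T)\xi .
$$
Definition 3.1, Proposition 5.4 and Minkowski's inequality give $\|T_\lambda^{1/2}r_\tau(\widehat T)h\|_2\le C\lambda\|T_\lambda^{-1/2}h\|$.

The vector $\xi$ has degree at most one and lies in the range of $\widehat T$. Separating mean and variance, and using (2.1),
$$
\|T_\lambda^{-1/2}\xi\|_2^2\le(1+1/k)\|e\|_\rho^2 .
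$$
Since $r_\tau(0)=1$, for $0<s\le\kappa^2$ we have
$$
g_\tau(s)=\frac{r_\tau(0)-r_\tau(s)}s=-\int\frac{\lambda}{z}\,\frac{d\mathfrak m(z)}{s-z},\qquad |\lambda/z|\le\gamma(z).
$$
Corollary 5.5 now gives $\|T_\lambda^{1/2}g_\tau(\widehat T)\xi\|_2\le C\|e\|_\rho$. ∎

### High probability in $L^2$

On vectors of low degree, the empirical covariance is close to $T$ with no logarithmic oversampling.

**Lemma 5.7.** *Let $\mu>0$, $k_\mu=N(\mu/\Lambda)^\theta$ and $\Delta=T_\mu^{-1/2}(\widehat T-T)T_\mu^{-1/2}$.*

1. *If $\xi$ has degree less than $d\le k_\mu$, then $\Delta\xi$ has degree at most $d$, and $\|\Delta\xi\|_2\le3\sqrt{d/k_\mu}\,\|\xi\|_2$.*
2. *Let $F=F_0+F_1$, where $F_0$ has degree at most $d\le k_\mu/288$. Then*
$$
\|T_\mu^{1/2}F\|\le\sqrt2\,\|(\widehat T+\mu)^{1/2}F\|+Z,\qquad \|Z\|_2\le2^{-d}\|T_\mu^{1/2}F_0\|_2+\|T_\mu^{1/2}F_1\|_2 .
$$

*Proof.* Write $\Delta=\sum_iX_i$, where $X_i$ is the centered contribution of $x_i$. By (2.1), $\|X_i\|\le1/k_\mu$ and $\mathbb EX_i^2\preceq(Nk_\mu)^{-1}I$. Multiplication by $X_i$ raises the degree by at most one, and
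$$
X_i=Q_iX_i\mathbb E_i+\mathbb E_iX_iQ_i+Q_iX_iQ_i .
$$
Pair $\Delta\xi$ with a vector $\eta$ of degree at most $d$, and apply Cauchy–Schwarz in $i$. The three sums are bounded by $\|\xi\|_2\|\eta\|_2$ times $\sqrt{d/k_\mu}$, $\sqrt{d/k_\mu}$ and $d/k_\mu$, respectively. This proves the first claim.

For the second, let $\Pi$ be the spectral projection of $\Delta$ on $(-\infty,-1/2)$. For every vector $v$,
$$
\|v\|\le\sqrt2\,\|(I+\Delta)^{1/2}v\|+\|\Pi v\|,\qquad\|\Pi v\|\le2^d\|\Delta^dv\| .
$$
Take $Z=2^d\|\Delta^dT_\mu^{1/2}F_0\|+\|T_\mu^{1/2}F_1\|$. By the first claim, each of the $d$ factors $\Delta$ reduces the norm $\|\cdot\|_2$ by a factor of at least $4$. ∎

**Theorem 5.8.** *Suppose that the filter is sectorial at scale $\lambda$, or that it is regular at scale $\lambda$ and $\theta=1$. For every $f\in\mathcal H$, with probability at least $1-e^{-ck}$,*
$$
\|f-\widehat f_{\tau,N}\|_\rho+\sqrt\lambda\,\|f-\widehat f_{\tau,N}\|\le C\lambda\,\|T_\lambda^{-1/2}f\| .
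$$

*Proof.* Normalize so that $u=T_\lambda^{-1/2}f$ is a unit vector. For $z$ in the support of $\mathfrak m$, let $F=(\widehat T-z)^{-1}f$ and $\gamma=\gamma(z)$. We claim that
$$
\big\|\big(\|T_\lambda^{1/2}F\|-C\gamma^2X(f)\big)_+\big\|_2\le C\gamma^4e^{-ck}. \tag{5.6}
$$
The theorem follows by integrating against $\lambda|\mathfrak m|$ and applying the inequalities of Minkowski and Markov, together with Proposition 5.2.

By (3.2), $\|(\widehat T+\mu)^{1/2}F\|\le\sqrt{\mu/\lambda}\,\gamma X(f)$ for $\mu\ge\lambda$. It therefore suffices to find a suitable splitting of $F$ for Lemma 5.7.

*Sectorial filters.* Take $\mu=\lambda$ and $d=\lfloor k/(4608B^2)\rfloor$. Let $R=T_\lambda(T-z)^{-1}$, so that $\|R\|\le B$. By Lemma 5.7, the vectors $\xi_m=(-\Delta R)^mu$ have degree at most $m$, and $\|\xi_m\|_2\le16^{-m}$ for $m\le d$. Iterating the resolvent identity gives
$$
T_\lambda^{1/2}F=\sum_{m<d}R\xi_m+T_\lambda^{1/2}(\widehat T-z)^{-1}T_\lambda^{1/2}\xi_d .
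$$
The sum has degree less than $d$ and norm $\|\cdot\|_2$ at most $2B$. The remainder has norm at most $C4^{-d}$, by Corollary 5.5. Lemma 5.7 gives (5.6).

*Regular filters and $\theta=1$.* Now $\kappa^2/(N\lambda)\le1/k$. Adjoin an independent point $x_{N+1}$. For a set $U$ of indices, write
$$
P_i=\tfrac1NK_{x_i}\otimes K_{x_i},\qquad A_U=\sum_{i\in U}P_i,\qquad F_U=(A_U-z)^{-1}f .
$$
For $S\subset U$, define
$$
D_SF_U=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F_{U\setminus S'},\qquad
e_j(U)=\sum_{|S|=j}\|(A_{U\setminus S}+\lambda)^{1/2}D_SF_U\|^2 .
$$
For $S\ne\emptyset$, a direct computation gives
$$
(A_{U\setminus S}-z)D_SF_U=\sum_{i\in S}P_i\,D_{S\setminus\{i\}}F_U .
$$
By (3.2) and Cauchy–Schwarz,
$$
e_j(U)\le\frac{\gamma^2j}k\sum_{|S|=j-1}\frac1N\sum_{i\in U\setminus S}|D_SF_U(x_i)|^2\le\frac{\gamma^2j}k\,e_{j-1}(U).
$$
For $U=\{1,\dots,N\}$ or $U=\{1,\dots,N+1\}$ we also have $\mathbb Ee_0(U)\le C\gamma^2$.

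Take $j=\lfloor k/2\rfloor$ and $U=\{1,\dots,N+1\}$. Exchangeability and the identity $D_SF_{U\setminus\{i\}}=D_SF_U+D_{S\cup\{i\}}F_U$ give
$$
\mathbb E\sum_{|S|=j}\|D_SF\|_\rho^2=\frac1{N+1}\,\mathbb E\sum_{i\in U}\ \sum_{\substack{S\subset U\setminus\{i\}\\ |S|=j}}|D_SF_{U\setminus\{i\}}(x_i)|^2\le2\,\mathbb E\Big[e_j(U)+\frac{j+1}k\,e_{j+1}(U)\Big].
$$
Adding $\lambda\sum_S\|D_SF\|^2\le e_j(\{1,\dots,N\})$, we obtain
$$
\sum_{|S|=j}\|T_\lambda^{1/2}D_SF\|_2^2\le C\gamma^4\,j!\,(\gamma^2/k)^j .
$$

Let $d=\lceil\gamma^2k\rceil$, let $F_0$ be the part of $F$ of degree at most $d$, and let $F_1=F-F_0$. The projection $Q_S=\prod_{i\in S}Q_i$ satisfies $Q_SF=\pm Q_SD_SF$. Hence
$$
\binom dj\|T_\lambda^{1/2}F_1\|_2^2\le\sum_{|S|=j}\|Q_ST_\lambda^{1/2}F\|_2^2\le C\gamma^4\,j!\,(\gamma^2/k)^j .
$$
Since $\binom dj\ge(d/j)^j$ and $j!\le j^j$, this gives $\|T_\lambda^{1/2}F_1\|_2\le C\gamma^22^{-j}$. Proposition 5.4 gives $\|T_\lambda^{1/2}F_0\|_2\le C\gamma^3$. Lemma 5.7 with $\mu=576\gamma^2\lambda$ now proves (5.6). ∎

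## 6. Sobolev and Besov rates

For $\alpha>-1/2$, let $\mathcal H^\alpha$ be the range of $L_K^{\alpha+1/2}$, with norm $\|L_K^{-\alpha-1/2}f\|_\rho$. For $\alpha\ge0$ this is the Sobolev space $\operatorname{range}(T^\alpha)$ of [5].

For $\alpha>0$, the Besov space $\mathcal B^\alpha_q$ consists of the $f\in\mathcal H$ for which $w^\alpha\mathcal E(f,w)\in L^q(dw/w)$, where $\mathcal E(f,w)=\|\mathbf 1_{[0,1/w)}(T)f\|$. Write $\bar\alpha=\min\{\alpha,1/2\}$.

**Theorem 6.1.** *Let $f\in\mathcal H^\alpha$ and $C_f=C\kappa^{2(\alpha-\bar\alpha)}\|f\|_{\mathcal H^\alpha}$, and let $\lambda,k$ be as in (2.2).*

1. *If $\alpha\ge0$ and (3.1) holds, then with probability at least $1-e^{-ck}$,*
$$\|f-\widehat f_{\tau,N}\|\le C_f\,\Lambda^{\bar\alpha}(k/N)^{\bar\alpha/\theta}.$$
2. *If $\alpha>-1/2$ and the filter is regular at scale $\lambda$, then*
$$\big(\mathbb E\|f-\widehat f_{\tau,N}\|_\rho^2\big)^{1/2}\le C_f\,\Lambda^{\bar\alpha+1/2}(k/N)^{(\bar\alpha+1/2)/\theta}.$$
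*For $\alpha\ge0$, under the hypotheses of Theorem 5.8, the same bound holds for $\|f-\widehat f_{\tau,N}\|_\rho$ with probability at least $1-e^{-ck}$.*

*The same rates hold on $\mathcal B^\alpha_q$ for all $\alpha>0$ and $q\in[1,\infty]$, provided that $q\le2$ when $\alpha=1/2$. The constants then depend also on $\alpha$, $q$ and $\kappa$.*

*Proof.* The spectral theorem gives
$$
\sqrt\lambda\,\|T_\lambda^{-1/2}f\|\le\kappa^{2(\alpha-\bar\alpha)}\lambda^{\bar\alpha}\|f\|_{\mathcal H^\alpha}\quad(\alpha\ge0),
$$
$$
\|\lambda(L_K+\lambda)^{-1}f\|_\rho\le\kappa^{2(\alpha-\bar\alpha)}\lambda^{\bar\alpha+1/2}\|f\|_{\mathcal H^\alpha}\quad(\alpha>-1/2).
$$
Apply Theorems 5.3, 5.6 and 5.8.

For Besov signals, note that $\|\lambda(L_K+\lambda)^{-1}f\|_\rho\le\lambda\|T_\lambda^{-1/2}f\|$, so it suffices to estimate the latter. If $\alpha<1/2$, then $\mathcal E(f,w)\lesssim w^{-\alpha}\|f\|_{\mathcal B^\alpha_q}$, and
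$$
\lambda\|T_\lambda^{-1/2}f\|^2\le\mathcal E(f,1/\lambda)^2+\sum_{i\ge0}2^{-i}\mathcal E(f,2^{-i-1}/\lambda)^2\lesssim\lambda^{2\alpha}\|f\|_{\mathcal B^\alpha_q}^2 .
$$
In the remaining cases, $\mathcal B^\alpha_q\subset\mathcal B^{1/2}_2=\mathcal H^{1/2}$ by [5, Section 8]. ∎

For confidence $1-e^{-t}$ with $1\le t\le cN$, one takes $k\asymp t$. In the setting of [5], where $\theta=1$ and $\Lambda=\kappa^2$, the bound in $\mathcal H$ is then $C_f(\kappa^2t/N)^{\bar\alpha}$.

### Optimality

By an estimator we mean any function of the data $(x_i,f(x_i))_{i\le N}$. It may depend on the kernel.

**Theorem 6.2.** *Let $\theta\in(0,1]$ and $N\ge2$. Each statement below holds for either of the two norms, with estimators taking values in the corresponding space.*

1. *Let $\alpha>-1/2$ and $1\le t\le N/2$. There are $K$ and $\rho$ satisfying (2.1) with $\Lambda=1$ such that every estimator, for some $f$ with $\|f\|_{\mathcal H^\alpha}=1$, has with probability at least $\frac12e^{-2t}$ an error of at least $(t/N)^{\alpha/\theta}$ in $\mathcal H$, respectively $(t/N)^{(\alpha+1/2)/\theta}$ in $L^2$.*
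2. *There are a kernel and a family of pairs $(\rho,f)$, satisfying (2.1) with $\Lambda=4^{1/\theta}$ and $\|f\|_{\mathcal H^\alpha}\le2$ for all $\alpha\ge0$, such that every estimator, for some pair, has with probability at least $\frac12$ an error of at least $\frac14(2N)^{-1/(2\theta)}$ in $\mathcal H$, respectively $\frac18(2N)^{-1/\theta}$ in $L^2$.*

Thus the dependence on $N$ in Theorem 6.1 is optimal for every $\alpha$ and $\theta$. For $0\le\alpha\le1/2$, so is the dependence on the confidence.

*Proof.* (1) Let $p=t/N$ and $\delta=p^{1/\theta}$. On $\mathcal X=\{0,1\}$, take $\rho(\{1\})=p$, $K(1,1)=\delta/p$, and $K=0$ otherwise. Then $\mathcal H$ is spanned by a unit vector $e$, and $T=\delta$. Condition (2.1) holds because
$$
\frac{\delta/p}{\delta+\mu}\le\frac1p(\delta/\mu)^\theta=\mu^{-\theta}.
$$
With probability $(1-p)^N\ge e^{-2t}$, the point $1$ is not sampled. On this event the signals $\pm\delta^\alpha e$ produce the same data. Their distance is $2\delta^\alpha$ in $\mathcal H$ and $2\delta^{\alpha+1/2}$ in $L^2$.

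(2) Let $d=2N$, $\delta=d^{-1/\theta}$ and $\mathcal X=\{1,\dots,d\}\times\{\pm1\}$. Take $\mathcal H=\mathbb C^{d+1}$, with orthonormal basis $e_0,\dots,e_d$. For $\epsilon\in\{\pm1\}^d$, put
$$
K_{(x,\eta)}=e_0+\eta\sqrt{d\delta}\,e_x,\qquad\rho_\epsilon(x,\eta)=\frac{2+\eta\epsilon_x}{4d},\qquad w=d^{-1/2}\sum_x\epsilon_xe_x .
$$
Then
$$
T=\operatorname{diag}(1,\delta,\dots,\delta)+\tfrac{\sqrt\delta}2(e_0\otimes w+w\otimes e_0)\succeq\tfrac12\operatorname{diag}(1,\delta,\dots,\delta).
$$
So the left-hand side of (2.1) is at most $\frac2{1+\mu}+\frac{2d\delta}{\delta+\mu}\le4\mu^{-\theta}$.

The top eigenvalue $\lambda_1$ lies in $[1,1+\delta]$, with eigenvector
$$
f=e_0+bw,\qquad b=\frac{\sqrt\delta}{2(\lambda_1-\delta)}\in\big[\tfrac12\sqrt\delta,\sqrt\delta\,\big].
$$
Hence $\|f\|_{\mathcal H^\alpha}\le2$ for $\alpha\ge0$, and $f(x,\eta)=1+\eta\epsilon_xb\sqrt\delta$.

Choose $\epsilon$ uniformly. At least $N$ values of $x$ are absent from the sample, and given the data their signs $\epsilon_x$ are independent and uniform. Therefore, with probability at least $1/2$, an estimator errs by at least $b/\sqrt d$ on at least $N/2$ coefficients. Its squared error in $\mathcal H$ is then at least $b^2/4\ge\delta/16$.

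Likewise, with probability at least $1/2$, it errs by at least $b\sqrt\delta$ at $N/2$ or more points $(x,1)$, each of mass at least $1/(4d)$. Its squared error in $L^2$ is then at least $b^2\delta/16\ge\delta^2/64$. ∎

Theorem 5.3 allows arbitrarily large resolutions. In $L^2$, by contrast, using all the scales can be worse than truncating.

**Proposition 6.3.** *Along a sequence $N\to\infty$, there are kernels with $\kappa=1$, measures $\rho$ and signals with $\|f\|=1$ such that the untruncated expansion satisfies*
$$
\|f-\widehat f_{\infty,N}\|_\rho^2=(1+o(1))\frac{\log N}{4N}
$$
*with probability at least $e^{-1}-o(1)$.*

On the same instances, Theorem 5.6 gives mean square error $O(1/N)$ for a regular filter at scale $\lambda\asymp1/N$.

*Proof.* Let $\mathcal X=\{0,\dots,d\}$ and $\mathcal H=\mathbb C^{d+1}$. For $x\ge1$, take $K_x=e_x$ with mass $1/(2d)$. Take $K_0=(e_0+\dots+e_d)/\sqrt{d+1}$ with mass $1/2$. Let $f=e_0$ and $N=\lceil2d\log d\rceil$.

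By the coupon collector limit theorem, the number of unsampled points converges in law to a Poisson variable of mean one. So, with probability tending to $e^{-1}$, exactly one point $x\ge1$ is missed and $0$ is sampled. The function $\widehat f_{\infty,N}$ is the orthogonal projection of $f$ onto the span of the $K_{x_i}$. On this event, $f-\widehat f_{\infty,N}=(e_0-e_x)/2$, whose squared $L^2$ norm is $1/(8d)$. ∎

## 7. Concluding remarks and future directions

Monte Carlo wavelets attain the minimax rate of reconstruction on all Sobolev classes, using plain independent samples and a resolution that does not depend on the smoothness. In $\mathcal H$, the filter only has to be small at large eigenvalues. In $L^2$, some regularity of the filter is necessary.

A few cases are not settled here. When $\theta<1$ and the filter is regular but not sectorial, our $L^2$ bound is in mean square only. Momentum filters of low order are not covered by Lemma 3.2. We have also not determined the best dependence on the confidence for $\alpha>1/2$, nor the exact rate on $\mathcal B^{1/2}_q$ for $q>2$.

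## Appendix

The following lemma expresses a failed step as a union of local and very unlikely events.

**Lemma A.1.** *Let $\phi:\mathcal X\to\mathcal H$ be measurable, with $\|\phi\|^2\le M$ and $\int\phi\otimes\phi\,d\rho\preceq I$. Let $x_1,\dots,x_n\sim\rho$ be independent, with $n\ge32M$, and let $\|v\|\le1$. Put*
$$
\Delta=\frac1n\sum_i\phi(x_i)\otimes\phi(x_i)-\int\phi\otimes\phi\,d\rho,\qquad\mathcal S_m=\{y:|\langle v,\phi(y)\rangle|^2>4^{-m-1}M\}.
$$
*There are events $\Omega_m$, $m\ge0$, each depending only on the pairs $(i,x_i)$ with $x_i\in\mathcal S_m$, such that*
$$
\{\|\Delta v\|>1/4\}\subset\bigcup_m\Omega_m,\qquad \mathbb P(\Omega_m\mid x_i=y)\le(C_p2^{-m/2}M/n)^p
$$
*for all $i$, $y$ and $p\ge2$.*

*Proof.* Let $\zeta_m$ be the function $\mathbf 1_{\mathcal S_m}\langle v,\phi\rangle\phi$ minus its mean, with $\zeta_{-1}=0$. Put $Z_m=\frac1n\sum_i\zeta_m(x_i)$. Let $R_m$ be $\|Z_m\|^2-\|Z_{m-1}\|^2$ minus its expectation, and define
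$$
\Omega_m=\{R_m>2^{-m/2-7}\}.
$$
This event has the required dependence. We have $\sum_mR_m=\|\Delta v\|^2-\mathbb E\|\Delta v\|^2$ and $\mathbb E\|\Delta v\|^2\le M/n\le1/32$. The inclusion follows, because $\sum_m2^{-m/2-7}<1/32$.

By Markov's inequality, it remains to prove that $\|R_m\|_p\le C_p2^{-m}M/n$, with one point frozen. Let $a=\zeta_m-\zeta_{m-1}$ and $b=\zeta_m+\zeta_{m-1}$, so that
$$
\|Z_m\|^2-\|Z_{m-1}\|^2=n^{-2}\operatorname{Re}\sum_{i,i'}\langle a(x_i),b(x_{i'})\rangle .
$$
Both functions are centered, and for every $w\in\mathcal H$,
$$
\|a\|\le2^{1-m}M,\qquad\mathbb E|\langle a,w\rangle|^2\le4^{-m}M\|w\|^2,\qquad\|b\|\le4M,\qquad\mathbb E\|b\|^2\le4M .
$$

Each diagonal term is bounded by $2^{3-m}M^2$ and has second moment at most $4^{2-m}M^3$. By (2.3), the centered diagonal sum contributes at most $C_p2^{-m}(M/n)^{3/2}$.

The normalized off-diagonal sum is four times the average, over all subsets $P\subset\{1,\dots,n\}$, of
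$$
\frac1n\sum_{i\in P}\langle a(x_i),w_P\rangle,\qquad w_P=\frac1n\sum_{i\notin P}b(x_i).
$$
By (2.3), $\|w_P\|_p\le C_p\sqrt{M/n}$. Conditionally on the points outside $P$, the $L^p$ norm of the displayed sum is at most $C_p2^{-m}\sqrt{M/n}\,\|w_P\|$. Minkowski's inequality gives the required bound. All three applications of (2.3) remain valid with one point frozen. ∎

**Proof of Lemma 3.2.** (1) In each case we apply Cauchy's formula, with $d\mathfrak m=\pm r_\tau(z)\,dz/(2\pi i\lambda)$ on a suitable contour.

- For $r_\tau(s)=(\lambda/(s+\lambda))^m$, use the circle $|z+\lambda|=\lambda/2$.
- For $r_\tau(s)=e^{-s/\lambda}$, use the two rays $-\lambda+\mathbb R_+e^{\pm i\pi/4}$.
- For $r_\tau(s)=(1-\eta s)^\tau$, let $\eta z$ run along the quadrilateral with vertices $-1/\tau$, $1\pm i/2$ and $7/4$.

In the first two cases, the boundedness of $\gamma$ and of the total mass is immediate. In the third, $\eta\Sigma\subset[0,3/2]$. The two left edges make an angle of at least $\arctan(1/4)$ with the real axis, and the two right edges stay a fixed distance from $[0,3/2]$. So $\gamma$ is bounded. On the left edges, parametrized by $u\in[0,1]$, we have $|r_\tau|\le e^{1-\tau u/2}$. On the right edges, $|r_\tau|\le(3/4)^\tau$. Since $|dz|/\lambda=\tau|d(\eta z)|$, the total mass is bounded.

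(2) The function $h(u)=(1+u)^6r_\tau(\lambda u)$ and its first five derivatives are bounded by $C(1+u)^{-1}$ on an interval of length at least one. Hence $h$ extends to an element of $H^5(\mathbb R)$ with bounded norm. We may therefore write
$$
h(u)=\int\widehat h(\xi)e^{i\xi u}\,d\xi,\qquad\int|\widehat h(\xi)|(1+|\xi|)^4\,d\xi\le C .
$$
Represent $e^{i\xi u}(1+u)^{-6}$ by Cauchy's formula on the boundary of the half-strip
$$
\{w:\operatorname{Re}w\ge-1/2,\ |\operatorname{Im}w|\le(1+|\xi|)^{-1}\}.
$$
On this boundary, $|e^{i\xi w}|\le e$ and $\gamma(\lambda w)\le C(1+|\xi|)|1+w|$. The resulting measure thus satisfies $\int\gamma^4\,d|\mathfrak m_\xi|\le C(1+|\xi|)^4$. Integrating against $\widehat h$ proves regularity.

Localized residuals are dilates of a fixed smooth function and vanish for $s\ge\lambda$, so they satisfy the derivative bounds. The residual of the $\nu$-method is a polynomial of degree $\tau$ with $|r_\tau(s)|\le C(1+s/\lambda)^{-\nu}$ on $[0,\kappa^2]$, where $\lambda=\kappa^2/\tau^2$ [6, Section 6.3]. For $\nu\ge7$, the derivative bounds follow from Markov's polynomial inequality applied to $(1+s/\lambda)^7r_\tau(s)$, and Leibniz's rule. ∎
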